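\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\title[Automorphisms of an extremal code of length 72]
{A self-dual $[72,36,16]$ code admits no $D_8$: a proof by hand, with partial results on ${\mathcal A}_4$ and ${\mathcal S}_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borello, Dalla Volta and Nebe used computer searches to exclude ${\mathcal S}_3$, ${\mathcal A}_4$ and $D_8$ as groups of automorphisms of a self-dual $[72,36,16]$ code. We simplify part of their proof. For $D_8$ a short argument replaces all of their searches. For ${\mathcal A}_4$ we replace all but the last one. For ${\mathcal S}_3$ we have no new proof, and we show that the Golay code contradicts the reported outcome of their search.
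\end{abstract}

\maketitle

\section{Introduction}

A binary self-dual code of length $24m$ has minimum distance at most $4m+4$. If equality holds, the code is called \emph{extremal}, and it is doubly-even \cite{Rains}. Such codes are known only for $m=1,2$, and the case $m=3$ has been open since Sloane raised it \cite{Sloane}. Throughout, $\C$ is a self-dual $[72,36,16]$ code.

Work of many authors, summarized in \cite[Theorem 1.1]{B6}, left eleven candidates for $\Aut(\C)$. The main theorem of \cite{BDN} removes the four non-abelian ones, by stating that $\Aut(\C)$ has no subgroup ${\mathcal S}_3$, ${\mathcal A}_4$ or $D_8$. Later searches removed $C_2^3$ \cite{B8} and $C_4$ \cite{YY}. Baek and Kim \cite{BK} have now obtained $|\Aut(\C)|\le 2$, and they report overlapping announcements by Tomar and by McGuire. All these proofs are exhaustive computations. For $D_8$, the one in \cite{BDN} examines $9{,}590$ codes of length $36$ and then the overcodes of four codes of length $72$.

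Our aim is to do without such searches, and we achieve it only in part: \emph{this note does not reprove the whole theorem of \cite{BDN}.} What we prove is the following.

\begin{theorem}\label{main}
Let $\C$ be a self-dual $[72,36,16]$ code.
\begin{enumerate}
\item[(a)] No subgroup of $\Aut(\C)$ is dihedral of order $8$.
\item[(b)] If ${\mathcal A}_4\le\Aut(\C)$, then the fixed codes of its three involutions span a code of dimension $25$, which is unique up to equivalence and is given in Theorem \ref{thmA4}.
\end{enumerate}
\end{theorem}

To exclude ${\mathcal A}_4$ one still has to search the overcodes of the code in (b). For ${\mathcal S}_3$, Section \ref{secS3} shows that the argument in \cite{BDN} cannot be correct as stated. Both exclusions follow from the computation in \cite{BK} that rules out elements of order $3$.

The idea of studying the sum of three fixed codes is from \cite{BDN}. We describe this sum by a symmetric bilinear form, as Baek and Kim \cite[Lemma 2.3]{BK} do for a code with one involution. Our form is defined on a code $M$ of length $18$, small enough for the minimum distance conditions to be handled directly. The main new step is a parity argument: for one of the two Klein four groups in $D_8$, the dimension of $M$ is odd. The four codes that require the final search for $D_8$ in \cite{BDN} all have $\dim M=8$, so we never meet them. The proof of (a) is in Sections \ref{prel}, \ref{klein} and \ref{secD8}.

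\section{The symmetric group of degree 3}\label{secS3}

Write $\F_4=\{0,1,\omega,\omega^2\}$, $\bar z=z^2$ and $\Tr z=z+\bar z$. For an additive code $\mathcal X\le\F_4^{12}$, let $\phi(\mathcal X)$ be the $\F_4$-span of the vectors $(\epsilon_1,\bar\epsilon_1,\ldots,\epsilon_{12},\bar\epsilon_{12})$ with $\epsilon\in\mathcal X$. The exclusion of ${\mathcal S}_3$ in \cite[Section 2.2]{BDN} rests on the report that $d(\phi(\mathcal X))\le 6$ for every trace-Hermitian self-dual $\mathcal X$ with $d(\mathcal X)\ge4$.

\begin{proposition}
There is a trace-Hermitian self-dual code $\mathcal X\le\F_4^{12}$ with $d(\mathcal X)\ge4$ and $d(\phi(\mathcal X))\ge 8$.
\end{proposition}

\begin{proof}
The element $\tau:t\mapsto-1/t$ of $\mathrm{PSL}_2(23)$ is a fixed point free involution of the Golay code $\G_{24}$. Number the coordinates so that $\tau=(1,2)\cdots(23,24)$. For $c\in\G_{24}$ put $\epsilon_i=\omega c_{2i-1}+\omega^2c_{2i}$, and let $\mathcal X$ consist of these $2^{12}$ vectors $\epsilon$. Then $d(\mathcal X)\ge4$, and $\mathcal X$ is self-dual because $\sum_i\Tr(\epsilon_i\bar\epsilon'_i)=c\cdot(c'\tau)=0$. Moreover
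$$(\epsilon_1,\bar\epsilon_1,\ldots,\epsilon_{12},\bar\epsilon_{12})=\omega c+\omega^2(c\tau).$$
So every word of $\phi(\mathcal X)$ is $c'+\omega c''$ with $c',c''\in\G_{24}$. Its support is the union of the supports of $c'$ and $c''$.
\end{proof}

\section{The alternating group of degree 4 and the dihedral group of order 8}

\subsection{Preliminaries}\label{prel}

Groups act on the right. We identify binary vectors with their supports and write $\one$ for the all-one vector. For a code $M$, let $M(P)$ be the subcode fixed by $P$, and let $M[U]$ be the subcode vanishing on a set $U$ of coordinates. Then
\begin{equation}\label{short}
\dim M[U]=\dim M-|U|+\dim\{f\in M^\perp\mid \operatorname{supp}f\subseteq U\}.
\end{equation}

We quote three results.
\begin{enumerate}
\item[(P1)] Automorphisms of $\C$ of order $2$ or $3$ have no fixed points \cite{Bo2,Bo3}.
\item[(P2)] If $k\in\Aut(\C)$ has order $2$ or $4$, then $\C$ is a free $\F_2\langle k\rangle$-module \cite[Theorem 3.1 and Corollary 2.2]{Nebe}.
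\item[(P3)] Up to equivalence there are two self-dual codes of length $18$ with minimum distance at least $4$. One is the code $H$ below. In the other, exactly one coordinate lies in no word of weight $4$ \cite{Pless}.
\end{enumerate}
The first two are also used in \cite{BDN}. The published proof of (P2) relies on a computer; nothing that we add does.

To define $H$, split $18$ coordinates into sets $U_1,U_2,U_3$, each made of three pairs. A \emph{transversal} of $U_i$ contains one point from each pair. Let $Q_i\cong\F_2^2$ consist of $0$ and the unions of two pairs of $U_i$. Choose disjoint words $a_1,a_2,a_3$, where $a_i$ consists of one transversal of each $U_j$ with $j\ne i$. Then
$$H=Q_1\oplus Q_2\oplus Q_3\oplus\langle a_1,a_2,a_3\rangle,\qquad a_1+a_2+a_3=\one .$$
The words of weight $4$ are the nonzero words of the $Q_i$. By (P3), a self-dual $[18,9,\ge4]$ code with a fixed point free automorphism is equivalent to $H$.

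Let $q_i,q_i'$ be distinct nonzero words of $Q_i$. By \eqref{short} we have, also after permuting the indices,
\begin{align}
H[U_1]&=\langle Q_2,Q_3,a_1\rangle,\qquad H[q_1]=\langle Q_2,Q_3,a_1,\one+q_1\rangle,\label{H1}\\
H[u]&=\langle q_1,q_2,q_3,\one+q_1'+q_2'+q_3'\rangle\quad\text{for }u=\one+q_1+q_2+q_3,\label{H2}\\
H[u]&=\langle Q_1,\one+u,a_3+q\rangle\quad\text{for }u\in a_1+q+Q_3,\ q\in Q_2.\label{H3}
\end{align}
The words $u$ in \eqref{H2} and \eqref{H3} have weight $6$.

Finally, let $P\le\Aut(\C)$ act freely on the coordinates. We regard $F_P=\C(P)$ and $M_P=\C\sum_{p\in P}p$ as codes on the set of $P$-orbits. The word $c\sum p$ consists of the orbits on which $c$ has odd weight. Since $\C$ is self-dual, it follows that
\begin{equation}\label{dual}
M_P\le F_P=M_P^\perp .
\end{equation}
We have $M_P=F_P$ if $|P|$ is odd and, by (P2), if $P$ is cyclic of order $2$ or $4$.

\subsection{The form attached to a Klein four group}\label{klein}

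Let $V\le\Aut(\C)$ be a Klein four group. We call its $18$ orbits \emph{blocks} and put $M=M_V$, $F=F_V$. Note that $d(F)\ge4$. When convenient we write $V$ additively, and we put $V^*=\Hom(V,\F_2)$.

Choosing a base point identifies each block with $V$. For $x\in(V^*)^{18}=\F_2^{18}\otimes V^*$ and $t\in\F_2^{18}$, let $[x,t]\in\F_2^{72}$ be the function $z\mapsto x_i(z)+t_i$ on the $i$-th block. It has weight $2$ on each block with $x_i\neq0$.

\begin{lemma}\label{form}
There is a symmetric bi-additive map $\beta:M\times M\to V$ with the following property. For $x=\sum u_j\otimes\lambda_j\in M\otimes V^*$ put $B_x(v)=\sum\lambda_j(\beta(u_j,v))$. Then
$$[x,t]\in\C\iff t\cdot v=B_x(v)\text{ for all }v\in M.$$
These words form the sum of the fixed codes of the three involutions in $V$.
\end{lemma}

\begin{proof}
Let $V=\langle g,g'\rangle$, and let $\lambda\in V^*$ have kernel $\langle g\rangle$. The vectors fixed by $g$ are the $[u\otimes\lambda,t]$, and $1+g'$ maps such a vector to $u$. Since $\C(g)=\C(1+g)$, the $u$ that occur in $\C(g)$ are exactly the words of $M$. Hence each $x\in M\otimes V^*$ occurs in a codeword $[x,t]$, with $t$ unique modulo $F=M^\perp$. So $t\cdot v$ is bilinear in $x$ and $v\in M$, and this defines $\beta$.

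The code $F_{\langle g\rangle}$ is self-dual. In it, the inner product of $[u\otimes\lambda,t]$ and $[v\otimes\lambda,s]$ is $t\cdot v+s\cdot u+u\cdot v$. As $u\cdot v=0$, the map $\beta$ is symmetric.
\end{proof}

By symmetry, $u\mapsto\beta(u,u)$ is additive. If $\one\in M$, we therefore have an additive map
$$\ell:M\to V,\qquad \ell(u)=\beta(u,\one+u).$$

\begin{lemma}\label{low}
Let $x\in M\otimes V^*$ have support $U$.
\begin{enumerate}
\item[(a)] If $|U|=6$, then $B_x$ is nonzero on $M[U]$. In particular, $\beta(u,M[u])=V$ for every $u\in M$ of weight $6$.
\item[(b)] If $|U|=4$, then $B_x$ is neither zero nor a coordinate function on $M[U]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A functional on $M$ that vanishes on $M[U]$ is the inner product with a vector supported in $U$. So if the claim failed, Lemma \ref{form} would give a codeword of weight $8$ or $12$.
\end{proof}

\begin{lemma}\label{lowH}
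Suppose that $M=H$, and let $\{i,j,k\}=\{1,2,3\}$.
\begin{enumerate}
\item[(a)] If $0\ne x\in Q_i\otimes V^*$, then $B_x$ is nonzero on $\langle Q_j,Q_k,a_i\rangle$.
\item[(b)] If $q\in Q_i$ and $B_{q\otimes\lambda}$ vanishes on $Q_j$ but not on $Q_k$, then $\lambda(\ell(q))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise, by \eqref{H1}, some codeword $[x,t]$ is supported in the blocks of $U_i$. With $Q_i$ it spans a $[24,3,16]$ code. But the nonzero words of a $[24,3]$ code have average weight at most $24\cdot4/7<16$.

(b) The six coordinates in $U_k$ induce all six functionals on $\langle Q_k,a_i\rangle$ that are nonzero on $Q_k$. They vanish on $Q_j$ and equal $1$ on $\one+q$. If $\lambda(\ell(q))=1$, one of them agrees with $B_{q\otimes\lambda}$ on $H[q]$, contrary to Lemma \ref{low}(b).
\end{proof}

Both ${\mathcal A}_4$ and $D_8$ are of the form $V\rtimes\langle\sigma\rangle$, and by (P1) they act freely. So we may choose base points that are permuted by $\sigma$. Then
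\begin{equation}\label{equi}
\beta(u\sigma,v\sigma)=\beta(u,v)^\sigma .
\end{equation}

\subsection{The reduction for ${\mathcal A}_4$}

Let $V\rtimes\langle\sigma\rangle\cong{\mathcal A}_4$, and identify $V$ with $\F_4$ so that $z^\sigma=\omega z$. In this subsection we also use the following standard facts \cite{CS}. The only doubly-even $[24,12,8]$ code is the Golay code. Its words disjoint from a given octad form the first order Reed--Muller code of length $16$, which has dimension $5$ and in which any three words have an even intersection. The only Hermitian self-dual $[6,3,4]$ code is the hexacode, and its group is transitive on the coordinates.

Label the blocks $(i,j)$, with $1\le i\le6$ and $j$ modulo $3$, so that $\sigma$ increases $j$ by one. For $e\in\F_2^6$ and $y\in\F_4^6$, let $e+y$ denote the binary word with entry $e(i)+\Tr(\omega^{-j}y(i))$ at $(i,j)$. Then $\sigma$ fixes $e$ and multiplies $y$ by $\omega$. As in \cite{Huffman}, we obtain $M=M_0\oplus M_1$ and $F=F_0\oplus F_1$, where $F_0$ is the dual of $M_0\le\F_2^6$ and $F_1$ is the Hermitian dual of $M_1\le\F_4^6$. Since $d(F)\ge4$, neither $F_0$ nor $F_1$ has a word of weight $1$, and
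\begin{equation}\label{dag}
\text{no word of $F_1$ of weight $2$ or $3$ has its support in $F_0$.}
\end{equation}
By \eqref{equi}, $\beta$ vanishes on $M_0\times M_0$, is $\F_4$-linear in the first argument on $M_1\times M_0$, and is conjugate-linear in both arguments on $M_1\times M_1$. Lemma \ref{low}(a) gives
\begin{equation}\label{ddag}
\beta(M_1[e],e)\ne0\quad\text{for each $e\in M_0$ of weight $2$ in $\F_2^6$.}
\end{equation}

The code $\G=F_{\langle\sigma\rangle}$ is self-dual and doubly-even with $d(\G)\ge16/3$, so it is the Golay code. The ${\mathcal A}_4$-orbits split its coordinates into six \emph{tetrads}, which we identify with $\F_4$ through the blocks $(i,0)$. The unions of tetrads in $\G$ form $F_0$, so the parity patterns of words of $\G$ on the tetrads form $M_0$.

For $y\in M_1$ and $t\in\F_2^6$, let $w(y,t)$ be the function $z\mapsto\Tr(y(i)z)+t(i)$ on the $i$-th tetrad. Applying $1+\sigma+\sigma^2$ to the codewords with $x=y\otimes\Tr$ shows that
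\begin{equation}\label{golay}
w(y,t)\in\G\iff t\cdot e=\Tr\beta(y,e)\text{ for all }e\in M_0.
\end{equation}

\begin{lemma}
The code $M_1$ is the hexacode.
\end{lemma}

\begin{proof}
Suppose that $y\in M_1$ has a support $U$ of size $2$. By \eqref{short} and \eqref{dag}, $\dim M_0[U]\le1$. So $\Tr\beta(cy,\cdot)$ vanishes on $M_0[U]$ for some $c\ne0$, and \eqref{golay} gives a Golay word of weight $4$. As all weights in $M_1$ are even, we conclude that $d(M_1)\ge4$.

Suppose that $\dim M_1\le2$. If $e\in M_0$ had weight $2$, then $F_1$ would have a nonzero word supported in $e$, by \eqref{ddag} and \eqref{short}. This contradicts \eqref{dag}. So $M_0$ is $\langle\one\rangle$, or it consists of the even unions of three disjoint pairs. In the first case $F_0$ contains all pairs. In the second it contains these three pairs and all their transversals.

If $\dim M_1=1$, every pair supports a word of $F_1$. If $\dim M_1=2$, each class of proportional coordinates of $M_1$ is the zero set of a word, and so has size $2$. These three classes and all their transversals then support words of $F_1$. Two partitions of a set into pairs always have a common transversal, so \eqref{dag} fails in every case.
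\end{proof}

By counting dimensions, the words in \eqref{golay} are now all the words of $\G$ that are even on every tetrad.

\begin{lemma}
We have $M_0=\langle\one\rangle$.
\end{lemma}

\begin{proof}
Suppose not. The code $M_0$ lies in a self-dual code, which is spanned by three disjoint pairs $e_1,e_2,e_3\in F_0$. They give octads $O_1,O_2,O_3$ of $\G$. Put $f_j=\one+e_j$. Up to numbering, $M_0$ is $\langle e_1,\one\rangle$, $\langle f_1,f_2\rangle$ or $\langle e_1,e_2,e_3\rangle$.

Let $y_j$ span $M_1[e_j]$. Being orthogonal, $y_1$ and $y_2$ are proportional on $e_3$. After choosing the blocks $(i,0)$ suitably, we may thus assume that each $y_j$ has all its nonzero entries equal to $1$.

The words $r_j=f_j+y_j$ have weight $4$ and lie in the six blocks $(i,0)$. In the last two cases $M+\langle\one\rangle$ is a copy of $H$, with $Q_1=\{0,r_1,r_2,r_3\}$, $Q_2=Q_1\sigma$ and $Q_3=Q_1\sigma^2$. In those cases put $\gamma(r,r')=\beta(r,r'\sigma)$ for $r,r'\in Q_1$. Then
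\begin{gather}
\beta(r,r'\sigma^2)=\omega^2\gamma(r',r),\qquad\beta(r\sigma,r'\sigma^2)=\omega\gamma(r,r'),\label{gam}\\
\kappa:=\gamma(r_1,r_2)+\gamma(r_2,r_1)=\omega^2\bigl(\beta(y_1,f_2)+\beta(y_2,f_1)\bigr).\label{kap}
\end{gather}

\emph{Case 1: $M_0=\langle e_1,\one\rangle$.} Each tetrad outside $O_1$ is the intersection of two words of $\G[O_1]$. So all words of $\G[O_1]$ are even on the tetrads, and have the form $w(cy_1,t)$. Those with $c=0$ form a space of dimension $3$, so every $c\in\F_4$ occurs. By \eqref{golay}, $\beta(y_1,e_1)=0$, contrary to \eqref{ddag}.

\emph{Case 2: $M_0=\langle f_1,f_2\rangle$.} Let $c\in\F_4$. As $M_0[f_j]=0$, there are words $w_j=w(cy_j,t_j)$ in $\G[O_j]$ for $j=1,2$. The words of $\G[O_1]$ that are even on the tetrads form a space of dimension $4$. Hence some $w\in\G[O_1]$ is odd on the four tetrads outside $O_1$.

The set $w\cap O_3$ meets $w_1$ evenly, by the Reed--Muller property. It meets $w_2$ evenly because $w\cdot w_2=0$. On $O_3$, the word $w_1+w_2$ is a union of tetrads, so their number is even. This says that $t_1\cdot f_2=t_2\cdot f_1$. Since $c$ was arbitrary, $\kappa=0$, and $\gamma$ is symmetric.

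Now $M$ is a $\sigma$-invariant hyperplane of $H$ containing the $Q_i$, so it is spanned by the $Q_i$ and the $\one+a_i$. For $0\ne r\in Q_1$ we get $M[r]=\langle Q_2,Q_3,\one+a_1+r\rangle$. All seven nonzero functionals on this space that vanish on $Q_2$ are coordinate functions: six come from $U_3$ and one from $U_1\setminus r$. By Lemma \ref{low}(b), $\gamma(r,\cdot):Q_1\to\F_4$ is bijective.

It follows that $\gamma(r_2,\cdot)$ and $\gamma(r_1,\cdot)$ differ by an additive automorphism of $\F_4$ without nonzero fixed points. This is multiplication by some $\zeta\in\{\omega,\omega^2\}$. By \eqref{gam} and symmetry, $\beta(r_2,\cdot)=\zeta\beta(r_1,\cdot)$ on $Q_2+Q_3=M[U_1]$. So $x=r_2\otimes\Tr+r_1\otimes\Tr(\zeta\,\cdot)$ violates Lemma \ref{low}(a).

\emph{Case 3: $M_0=\langle e_1,e_2,e_3\rangle$, so that $M=H$.} By \eqref{ddag}, $n_j=\beta(y_j,e_j)$ is nonzero. We first show that the $n_j$ are equal.

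Take $w\in\G$ with parity pattern $e_1$. By adding a word $w(y,t)$, make it constant on both tetrads of $O_3$ and on one chosen tetrad of $O_2$. Orthogonality to the Golay words $w(cy_1,t)$ shows that its linear part on the other tetrad of $O_2$ is $\Tr(\bar n_1z)$. It contains exactly one tetrad of $O_3$, as otherwise adding some of the $O_j$ would give a nonzero word of weight at most $6$. The two choices of a tetrad in $O_2$ thus give words with sum $w(\bar n_1y_3,t)$, where $t\cdot e_3=0$. Hence $\Tr(\bar n_1n_3)=0$, that is, $n_1=n_3$. Likewise $n_2=n_3$.

Since $y_1+y_2=y_3$, equation \eqref{kap} gives $\kappa=\omega^2(n_1+n_2+n_3)=\omega^2n_1$. Since $e_j=\one+r_j(1+\sigma+\sigma^2)$, we also have $n_j=\beta(r_j,e_j)=\ell(r_j)+\omega\gamma(r_j,r_j)$. Rescale the identification of $V$ with $\F_4$ so that $\kappa=1$. Then, for distinct nonzero $r,r'\in Q_1$,
$$\gamma(r',r)=\gamma(r,r')+1,\qquad \ell(r)=\omega\bigl(\gamma(r,r)+1\bigr).$$
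Let $r''=r+r'$. Lemma \ref{lowH}(b) excludes the following five unordered pairs of values, using the character $\lambda$ indicated.
$$\begin{array}{c|c|c|c|c}
\gamma(r,r'),\ \gamma(r,r'')&\beta(r,Q_2)&\beta(r,Q_3)&\ell(r)&\ker\lambda\\ \hline
0,\ 0&\{0\}&\{0,\omega^2\}&\omega&\{0,1\}\\
1,\ 1&\{0,1\}&\{0\}&\omega&\{0,\omega^2\}\\
\omega^2,\ \omega^2&\{0,\omega^2\}&\{0,1\}&\omega&\{0,\omega^2\}\\
0,\ \omega&\{0,\omega\}&\F_4&1&\{0,\omega\}\\
1,\ \omega&\F_4&\{0,\omega\}&\omega^2&\{0,\omega\}
\end{array}$$
So each step of the cyclic sequence $\gamma(r_1,r_2),\gamma(r_3,r_1),\gamma(r_2,r_3)$ either keeps the value or follows one of the arrows $\F_2\to\omega\to\omega^2\to\F_2$.

Suppose that the sequence is constant. Then $\gamma(r_j,r_j)=1$, so $\ell$ vanishes on all $Q_i$. After interchanging $r_1$ and $r_2$ if necessary, the constant is $0$ or $\omega^2$. Take
$$u=\one+r_1+r_2\sigma+r_3\sigma^2\quad\text{or}\quad u=\one+r_1+r_1\sigma+r_2\sigma^2,$$
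respectively. By \eqref{gam}, $\beta(u,\cdot)$ vanishes on three of the four generators in \eqref{H2}. This contradicts Lemma \ref{low}(a).

Otherwise we can number the $r_j$ so that the sequence is $\omega,\omega^2,1$. Then
$$\bigl(\gamma(r_i,r_j)\bigr)=\begin{pmatrix}0&\omega&\omega\\ \omega^2&\omega&1\\ \omega^2&0&\omega^2\end{pmatrix},\qquad\bigl(\ell(r_j)\bigr)=(\omega,1,\omega^2).$$
Put $b=\Tr\beta$ and $p=r_1\sigma^2\in Q_3$. We read off that $b(p,Q_1+Q_2)=0$ and $\Tr\ell(p)=0$. So $b(p,a_3)=1$ by Lemma \ref{lowH}(a).

The functionals $b(r_1,\cdot)$ and $b(r_2,\cdot)$ are independent on $Q_2$. Both vanish at $r_3\sigma+r_2\sigma^2$, whereas $\Tr\ell$ does not. These three functionals are therefore independent on $Q_2+Q_3$, and have a common zero $u\in a_1+q+Q_3$ for some $q\in Q_2$. The word $u+p$ is another common zero, and $b(\cdot,a_3+q)$ vanishes at one of the two. By \eqref{H3}, that word violates Lemma \ref{low}(a).
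\end{proof}

\begin{theorem}\label{thmA4}
If ${\mathcal A}_4\le\Aut(\C)$, then $M=\langle\one\rangle\oplus M_1$ with $M_1$ the hexacode. In suitable coordinates,
$$\beta(\one,\one)=0,\qquad\beta(y,y')=0,\qquad\beta(y,\one)=y(1)\qquad(y,y'\in M_1).$$
By Lemma \ref{form}, this determines the sum of the three fixed codes, which has dimension $2\dim M+\dim F=25$.
\end{theorem}

\begin{proof}
Moving the base point of each block $(i,j)$ by $\omega^jv_i$ adds $\sum_iv_i\overline{y(i)y'(i)}$ to $\beta(y,y')$. We claim that the six forms $y(i)y'(i)$ on $M_1$ are independent. Every pair of coordinates supports a product of two hexacode words, so a nontrivial relation would involve all six forms. A rescaled hexacode would then be both Euclidean and Hermitian self-dual. It would equal its conjugate and so be spanned by a binary $[6,3,4]$ code, which does not exist. Thus the six forms span all symmetric bilinear forms on $M_1$, and we can arrange that $\beta(M_1,M_1)=0$.

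If $y\in M_1$ has no zero entry, then $u=\one+y$ has weight $6$. The space $M[u]$ has dimension $2$ and contains $y$. By Lemma \ref{low}(a), $\beta(y,\one)=\beta(u,y)\neq0$. So the kernel of $\beta(\cdot,\one)$ on $M_1$ has $15$ nonzero words, all of weight $4$. Each coordinate in its support contributes $12$ to their total weight $60$, so it vanishes at one coordinate. Renumbering the coordinates and rescaling $V$ gives the claim.
\end{proof}

\begin{remark}
This agrees with \cite[Section 3.2]{BDN}, where $25{,}299\cdot64$ candidates are reduced by computer to a single code of dimension $25$. There its ${\mathcal A}_4$-invariant self-dual overcodes are then excluded by a further search. We have no replacement for that search.
\end{remark}

\subsection{The proof for $D_8$}\label{secD8}

Suppose that $P=\langle g,\sigma\rangle\le\Aut(\C)$, where $g$ and $\sigma$ are involutions and $k=g\sigma$ has order $4$. Put $h=k^2$, $V=\langle g,h\rangle$ and $V'=\langle\sigma,h\rangle$. Besides $M=M_V$ and $F=F_V$ we use
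$$M'=M_{V'},\qquad S=F_P,\qquad S_0=M_P=M(1+\sigma).$$
As codes on the nine $P$-orbits, $S$ and $S_0$ are dual to each other.

\begin{lemma}\label{parity}
The codes $A=M\cap S$ and $A'=M'\cap S$ of length $9$ satisfy $A+A'=S$ and $A'=A^\perp$. Hence
$$\dim M+\dim M'=9+2\dim S_0 .$$
\end{lemma}

\begin{proof}
Let $s\in S$. By (P2), $s\in\C(1+h)(1+k)$. So $s=w(g+\sigma)=w(1+g)+w(1+\sigma)$ for some $w\in\C(1+h)$. The first summand lies in $M$. It is fixed by $\sigma$, because $s$ and the second summand are. So it lies in $A$, and the second lies in $A'$. Thus $A+A'=S$. Both $A$ and $A'$ contain $S_0$, and so $\dim A+\dim A'\ge\dim S+\dim S_0=9$.

Put $\tilde g=1+g$ and $\tilde\sigma=1+\sigma$. These elements have square $0$, and $\tilde g\tilde\sigma+\tilde\sigma\tilde g=k(1+h)$. Hence $M'=\C\tilde\sigma\tilde g\tilde\sigma$, and each $s'\in A'$ is $f\tilde\sigma$ for some $f\in\C(g)$. Now $fk(1+h)=s'\tilde g=0$, so $f\in F$. For $s\in A$, the number of $P$-orbits in $s\cap s'$ has the same parity as the number of blocks in $s\cap f$. This number is even by \eqref{dual}. Therefore $A'=A^\perp$.

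Finally, $1+\sigma$ maps $M$ onto $S_0$ with kernel $A$, and $1+g$ maps $M'$ onto $S_0$ with kernel $A'$.
\end{proof}

\begin{lemma}\label{invol}
Let $\tau$ be a fixed point free involution of $H$. With suitable numbering and a suitable choice of the $a_i$, it interchanges $U_2$ with $U_3$ and $a_2$ with $a_3$. With $R=Q_2(1+\tau)$ we then have
$$H(\tau)=\langle Q_1(\tau),R,a_1,\one\rangle,\qquad H(1+\tau)=\langle Q_1(1+\tau),R,\one+a_1\rangle .$$
\end{lemma}

\begin{proof}
The involution permutes the $U_i$ and their pairs. So it preserves $U_1$, say, and some pair in $U_1$. Let $T=a_3\cap U_1$. Then $T+T\tau$ is a $\tau$-invariant union of pairs, and it contains every pair of $U_1$ preserved by $\tau$. Either it equals $U_1$, or it is a single pair and $\tau$ interchanges the other two. In the latter case, add to $a_3$ a word of $Q_1$ not fixed by $\tau$. Thus we may assume that $T+T\tau=U_1$.

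If $\tau$ preserved $U_3$, then $a_3+a_3\tau$ would be a union of pairs in $H[U_3]$, and so would lie in $Q_1+Q_2$. This is impossible, since it contains $U_1$. So $\tau$ interchanges $U_2$ and $U_3$. Now take $a_2=a_3\tau$ and $a_1=\one+a_2+a_3$. The two formulas follow from the direct sum defining $H$.
\end{proof}

By (P2), $F_{\langle k\rangle}$ is a self-dual $[18,9,\ge4]$ code, and $g$ induces a fixed point free involution $\tau$ on it. So Lemma \ref{invol} describes $S=H(\tau)$ and $S_0=H(1+\tau)$. In particular, $\dim S_0=3$ if $\tau$ acts trivially on $Q_1$, and $\dim S_0=4$ otherwise.

Both $M$ and $M'$ have dimension at most $9$. By Lemma \ref{parity}, after interchanging $g$ and $\sigma$ if necessary,
$$(\dim S_0,\dim M)\in\{(3,7),\ (3,9),\ (4,9)\}.$$

Let $\lambda_0\in V^*$ have kernel $\langle h\rangle$. If $u\in M$ is fixed by $\sigma$, then \eqref{equi} gives
\begin{equation}\label{norm}
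\beta(u,v+v\sigma)=\lambda_0(\beta(u,v))\,h\qquad(v\in M).
\end{equation}
Also $\beta(A,A)\subseteq\langle h\rangle$. From \eqref{norm} and Lemma \ref{low}(a) we obtain
\begin{equation}\label{star}
\beta(u,S_0[u])\ne0\quad\text{whenever $u\in A$ consists of six blocks.}
\end{equation}

\begin{lemma}
We have $\dim S_0\ne3$.
\end{lemma}

\begin{proof}
Otherwise $S_0=\langle R,\one+a_1\rangle$ and $S=S_0\oplus Q_1\oplus\langle\one\rangle$. We view these codes inside $F$. Weights do not change, since a $P$-orbit consists of two $k$-orbits and also of two blocks.

Suppose that $\one+q\in M$ for some nonzero $q\in Q_1$. The map $s\mapsto\beta(\one+q+s,s)$ from $R$ to $\langle h\rangle$ is additive, so it vanishes at some $s\ne0$. But $u=\one+q+s$ has weight $6$ and $S_0[u]=\langle s\rangle$. This contradicts \eqref{star}.

In particular $A\neq S$, so $\dim M=7$ and $\dim A=4$. If $A=S_0+\langle q\rangle$ with $0\ne q\in Q_1$, then $q$, which consists of two $P$-orbits, is orthogonal to both $A$ and $A'$. This puts $q$ in $S^\perp=S_0$, which is false. Hence $A=\langle R,a_1,\one\rangle$.

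Let $N_i$ be the number of words of weight $i$ in $M$. Since $\one\in M$ and $d(M^\perp)\ge4$, the power moments of orders $0$ and $2$ read
$$N_4+N_6+N_8=63,\qquad 18^2+10^2N_4+6^2N_6+2^2N_8=64\cdot18 .$$
They give $3N_4+N_6=18$.

For $u\in M$ of weight $6$, the space $M[u]$ has dimension $2$ and contains $\one+u$. By Lemma \ref{low}(a), $\beta(u,\cdot)$ maps it bijectively onto $V$, so $\ell(u)\ne0$. For the four words $a\in a_1+R$ this bijection commutes with $\sigma$. Thus $\ell(a)=h$, and $M[a]$ contains exactly two words of weight $6$, which $\sigma$ interchanges and whose sum is $\one+a$. This accounts for $12$ words of weight $6$, and it shows that $\ell(R)=0$.

A word $v\in M$ of weight $4$ is not in $A$. So $v+v\sigma$ is a nonzero word of $R$, and $v$ has one block in each of its four $P$-orbits. The words $v+a$ are then four further words of weight $6$, and $3N_4+N_6\ge6+16$. Hence $N_4=0$ and $N_6=18$.

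The words of weight $6$ now fall into six triples of disjoint words. On each triple, $\ell$ takes nonzero values with sum $\ell(\one)=0$. So twelve words $v$ of weight $6$ have $\ell(v)\notin\langle h\rangle$. For these, $\ell(v+v\sigma)\neq0$, and so $v+v\sigma=\one+a$ with $a\in a_1+R$. This word has weight $12$, whence $v\in M[a]$. But the four spaces $M[a]$ contain only eight words of weight $6$.
\end{proof}

\begin{lemma}
We have $\dim S_0\ne4$.
\end{lemma}

\begin{proof}
Otherwise $M$ is self-dual, so $M=H$. This time we take the notation of Lemma \ref{invol} for $\sigma$ acting on $M$. As $\dim S_0=4$, we have $Q_1=\{0,p,r,r\sigma\}$ with $p=r+r\sigma$, and $S_0=\langle p,R,\one+a_1\rangle$.

Fix $\lambda\in V^*\setminus\{0,\lambda_0\}$. The space $X=(Q_1\otimes V^*)(1+\sigma)$ has the basis $p\otimes\lambda_0$, $p\otimes\lambda+r\sigma\otimes\lambda_0$. For $x\in X$, the functional $B_x$ is $\sigma$-invariant and vanishes at the fixed word $a_1$. By Lemma \ref{lowH}(a), the map $x\mapsto B_x|_{Q_2}$ is injective on $X$, and so it maps $X$ onto $\Hom(Q_2,\F_2)$. Hence $B_x$ vanishes on $Q_2$ for some $x=q\otimes\mu$ in the coset
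$$p\otimes\lambda+X=\{p\otimes\lambda,\ p\otimes(\lambda+\lambda_0),\ r\otimes\lambda_0,\ r\sigma\otimes\lambda_0\}.$$
It does not vanish on $Q_3$, because $x+x\sigma=p\otimes\lambda_0$ and $B_{p\otimes\lambda_0}$ is nonzero on $Q_2$. So $\mu(\ell(q))=0$ by Lemma \ref{lowH}(b). Since $\ell(p)=\ell(r)+\ell(r)^\sigma\in\langle h\rangle$, each of the four possibilities for $x$ gives $\ell(p)=0$.

As $B_{p\otimes\lambda_0}$ is nonzero on $Q_2$, equation \eqref{norm} gives $\beta(p,R)=\langle h\rangle$. Let $s$ be the nonzero word of $R$ with $\beta(p,s)=0$. The word $u=\one+p+s$ has weight $6$ and satisfies
$$S_0[u]=\langle p,s\rangle,\qquad\beta(u,p)=0,\qquad\beta(u,s)=\ell(s).$$
So $\ell(s)\ne0$ by \eqref{star}. The maps $\beta(p,\cdot)$ and $\ell$ from $R$ to $\langle h\rangle$ are therefore independent, and they have a common zero $a\in a_1+R$. But $a$ has weight $6$ and $S_0[a]=\langle p,\one+a\rangle$. This contradicts \eqref{star}.
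\end{proof}

No value of $\dim S_0$ remains. This proves the following and completes the proof of Theorem \ref{main}.

\begin{theorem}
No self-dual $[72,36,16]$ code has a group of automorphisms that is dihedral of order $8$.
\end{theorem}

\end{document}
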